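# The shape transition of the uniformity distribution in arbitrary bounded domains: proof, location and limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the distribution $P(\omega)$ of the uniformity index $\omega=\tau_1/(\tau_1+\tau_2)$ of two independent first passage times. Examples have suggested that in bounded domains $P(\omega)$ changes from a bell shape to an M shape as the starting point is moved. We prove that the centre of $P(\omega)$ undergoes this change in every bounded Lipschitz domain, in any dimension, for Brownian motion and for isotropic Lévy flights of any index. For small targets of arbitrary shape we express $P(\omega)$ through the propagator of the target-free domain, and we obtain exact critical radii for the disc and the sphere. We also show where the picture fails. Every smooth domain in two or three dimensions admits targets for which no starting point gives a unimodal $P(\omega)$. Fractional Brownian motion with small Hurst index has no bell-shaped phase in an absorbing interval, contrary to a conjecture.

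## 1. Introduction

Many processes, from a chemical reaction to the escape of a molecule from a vesicle, are completed when a random walker first reaches a target. In a bounded domain the first passage time $\tau$ has a finite mean, but individual trajectories may deviate from it widely. To probe this, one releases two independent walkers from the same point $x$ and records the *uniformity index* [1–3]

$$\omega=\frac{\tau_1}{\tau_1+\tau_2}.$$

If $\Psi_x$ is the first passage time density, the density of $\omega$ is

$$P_x(\omega)=\int_0^\infty T\,\Psi_x(\omega T)\,\Psi_x(\omega' T)\,dT,\qquad \omega'\equiv1-\omega. \tag{1}$$

Mejía-Monasterio, Oshanin and Schehr [2] evaluated $P_x$ for the interval and for concentric discs and spheres. Mattos *et al.* [1,3] added simulations of wedges, triangles and domains with an aperture. They classified the shapes by the curvature $\kappa(x)=P_x''(1/2)$, or by the leading coefficient $\chi(x)$ of a quadratic fit on $0.05<\omega<0.95$. For a least-squares fit,

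$$\chi(x)\propto\int_{0.05}^{0.95}\Big[(\omega-\tfrac12)^2-\tfrac13(0.45)^2\Big]P_x(\omega)\,d\omega, \tag{2}$$

with a positive prefactor. Negative values mark the *bell-shaped phase* and positive values the *M-shaped phase*. The main conclusion of Ref. [1], drawn from these examples, is that a unimodal–bimodal transition is generic. The same was conjectured there for Lévy flights with $\alpha<1$ and for fractional Brownian motion of any Hurst index.

Subsequent work has clarified the role of direct and indirect trajectories [4] and the form of $\Psi_x$ for small targets [5,6]. Rigorous results on narrow escape have also appeared [7]. To our knowledge, however, the transition has been neither proved nor located in a general domain.

In Sections 2 and 3 we prove that both phases are always present. In Section 4 we locate them for small targets. In Section 5 we show that the stronger reading of the claim, in which modes are counted, is false, and that the conjecture on fractional Brownian motion is false too.

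## 2. The uniformity distribution in a general domain

Let $\mathcal S\subset\mathbb R^d$ be a bounded connected Lipschitz domain of volume $V$. We consider two kinds of walker:

- Brownian motion (BM) with $D=1$, absorbed on a closed set $\partial\mathcal S_a$ containing a relatively open piece of the boundary, and reflected elsewhere. In this case we put $\alpha=2$.
- An isotropic $\alpha$-stable Lévy flight, $0<\alpha<2$, absorbed on first landing outside $\mathcal S$.

A bar denotes the volume average, and propagators are densities with respect to $dy/V$. Positive constants $c,C$ may change from line to line.

The propagator $Q_t(x,y)$ of the absorbed walker is symmetric and continuous, and the survival probability is $S_x(t)=\int Q_t(x,y)\,dy/V$. Moreover,

$$Q_t(x,y)\le Ct^{-d/\alpha}\big(1+|x-y|\,t^{-1/\alpha}\big)^{-d-\alpha}. \tag{3}$$

For Lévy flights this follows by comparison with the free propagator [8]. For BM it follows from the Gaussian upper bound on the reflecting propagator for $t\le1$ [9], and from exponential decay for $t\ge1$.

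### 2.1 Regularity of $P(\omega)$

To control derivatives of $P_x$ we use the two-constants theorem of complex analysis, in the following form.

**(TC)** *For each $0<\eta<1$ there is $\vartheta>0$ with this property. If $F$ is analytic in $|\zeta-t|<t/2$, with $|F|\le A$ there and $|F|\le a\le A$ on the real diameter, then $|F|\le a^{1-\eta}A^\eta$ for $|\zeta-t|\le\vartheta t$.*

The eigenfunction expansion and the Cauchy–Schwarz inequality give $|Q_\zeta(x,y)|\le C(\operatorname{Re}\zeta)^{-d/\alpha}$ at complex times. Combine this with (3) through (TC), choosing $(d+\alpha)(1-\eta)>d$, and integrate over $y$. It follows that $S_x(\zeta)$ is analytic in a sector around the positive axis and bounded there uniformly in $x$. (This is the usual route from kernel bounds to holomorphy of a semigroup [10].)

Now $\mathrm{Prob}(\tau_1>r\tau_2)=\langle S_x(r\tau_2)\rangle$. Setting $r=\omega/\omega'$, we see that the distribution function of the index is analytic and uniformly bounded in a fixed complex neighbourhood of $(0,1)$. Cauchy's estimates and Vitali's theorem then give:

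**(R)** *The derivatives of $P_x$ are bounded on compact subsets of $(0,1)$, uniformly in $x$. If the law of $\omega$ converges along a sequence of starting points, then $P_x$ converges with all its derivatives on such subsets.*

In particular, $\kappa$ and $\chi$ are bounded and continuous in $x$.

### 2.2 A sum rule

Let both walkers start from one uniformly chosen point. By symmetry of $Q$ and the Chapman–Kolmogorov equation,

$$\mathrm{Prob}(\tau_1>t_1,\tau_2>t_2)=\overline{S(t_1)S(t_2)}=\overline S(t_1+t_2).$$

The joint density of $(\tau_1,\tau_2)$ therefore depends only on their sum. Given the sum, $\omega$ is uniform, and we arrive at the following statement.

**Statement 1.** *For every $0<\omega<1$ one has $\overline{P(\omega)}=1$. Consequently $\overline\kappa=\overline\chi=0$.*

Differentiation under the average is justified by (R). The identity was found for concentric geometries in Ref. [1], and Ref. [3] suggested from simulations that it holds generally away from the edges. We see that it is exact and that its origin is detailed balance.

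## 3. The transition in an arbitrary domain

### 3.1 Arcsine law near the absorbing boundary

Consider first a symmetric stable process $X$ on the line, at unit distance from an absorbing half-line. By self-similarity $\tau$ has the law of $M^{-\alpha}$, where $M=\sup_{[0,1]}X$. Hence, for $0<w<1$,

$$\mathrm{Prob}(\omega<w)=\mathrm{Prob}\big(w^{1/\alpha}M_1>(1-w)^{1/\alpha}M_2\big).$$

Cut a single trajectory of unit duration at time $w$. Seen backwards and forwards from the cut, it consists of two independent copies of $X$, of durations $w$ and $1-w$. The right-hand side is thus the probability that the trajectory attains its supremum before time $w$. By the arcsine law for this time [11], the index has density

$$P_{\rm arc}(\omega)=\frac1{\pi\sqrt{\omega(1-\omega)}} \tag{4}$$

for every $\alpha$. This identity is the symmetric case of Doney's factorisation [12]. For BM it also appears in Ref. [2].

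We now return to $\mathcal S$. By Rademacher's theorem, some point $z$ in the relative interior of the absorbing boundary has a tangent plane. Start at distance $\ell$ from $z$ along the inward normal, and measure lengths in units of $\ell$ and times in units of $\ell^\alpha$.

Fix $R$ and $\eta$. For small $\ell$, inside the ball of radius $R$ about $z$ the boundary is entirely absorbing and lies within $\eta$ of the tangent plane. So the survival probability at time $t$ lies between the two half-line values for distances $1\mp\eta$, up to the probability of leaving the ball by time $t$. Letting $\ell\to0$, and then $R\to\infty$ and $\eta\to0$, shows that $\tau/\ell^\alpha$ converges in law to the half-line passage time.

### 3.2 Both phases are always present

**Statement 2.** *Consider BM or a Lévy flight with any $0<\alpha<2$, in any bounded Lipschitz domain as above.*

- *As $x$ approaches $z$ along the normal, $P_x\to P_{\rm arc}$ with all derivatives, locally uniformly on $(0,1)$. In particular $\kappa(x)\to8/\pi$.*
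- *The sets $\{\kappa>0\}$ and $\{\kappa<0\}$ are both open and non-empty, and every path between them crosses $\{\kappa=0\}$. The same holds for $\chi$.*

The first part follows from Section 3.1 and (R). The density (4) increases with $(\omega-\frac12)^2$, so its $\chi$ is positive too. Thus $\kappa$ and $\chi$ are continuous and somewhere positive. Since their averages vanish, each is also somewhere negative. ∎

For BM, $S_x(t)$ extended by $1$ to $t\le0$ is a bounded solution of the heat equation. Hence $\Psi_x$ is bounded and $\Psi_x(0)=0$. Equation (1) then gives $P_x(0^+)=P_x(1^-)=0$, so that $P_x$ has at least two maxima wherever $\kappa>0$.

## 4. Small targets

Let BM move in a smooth bounded connected domain $\Omega$ with reflecting boundary, in dimension $d\ge2$. The target is any compact set that can be hit and lies within distance $\epsilon$ of fixed points $z_1,\dots,z_n\in\bar\Omega$. This includes interior traps and boundary apertures. Averages now refer to $\Omega$.

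Let $N_t(x,y)$ be the propagator *without* the target. For $t\le1$ it obeys $N_t\le Ct^{-d/2}e^{-c|x-y|^2/t}$, and for $t\ge1$ it obeys $|N_t-1|\le Ce^{-\gamma t}$, where $\gamma$ is the spectral gap [9]. Put $G=\int_0^\infty(N_t-1)\,dt$.

Let $\lambda>0$ be the lowest eigenvalue in the presence of the target. Points have zero capacity, so $\lambda\to0$ as $\epsilon\to0$. All other eigenvalues are at least $\gamma$, by the min–max principle. Let $u\ge0$ be the orthogonal projection of the constant $1$ on the ground state, extended by zero on the target, and let $v=1-u$.

Finally, let $\nu$ be the law of the hitting point for a walker started with density $u/\bar u$. We assume $\nu\to\nu_0=\sum_jw_j\delta_{z_j}$, which is automatic for $n=1$, and define

$$h(t)=\sum_jw_jN_t(x,z_j),\qquad J(s)=\int_0^\infty t\,e^{-st}\,[h(t)-1]\,dt. \tag{5}$$

All estimates below are uniform for $x$ at distance at least $\rho>0$ from the $z_j$, with $\rho$ fixed.

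### 4.1 The first passage time density

Write

$$\Psi_x(t)=\lambda\big[u(x)e^{-\lambda t}+q_\epsilon(t)\big]. \tag{6}$$

We shall show that $u(x)\to1$ and that, in a fixed sector around the positive axis,

$$|q_\epsilon(\zeta)|\le Ce^{-c|\zeta|},\qquad \sup_\zeta e^{c|\zeta|}\,\big|q_\epsilon(\zeta)-h(\zeta)+1\big|\to0. \tag{7}$$

At real times, this is the leading order of the expansion derived formally for a spherical target by Isaacson and Newby [5]. We need the stronger form (7) because the curvature of $P_x$ turns out to be only of order $\lambda^2$.

*The ground state.* Starting from the mass distribution $u$, the surviving mass at time $t$ is $e^{-\lambda t}u$. By the Markov property, the rest is absorbed at rate $\lambda\bar ue^{-\lambda t}$, at positions with law $\nu$. Letting the absorbed walkers continue, we find

$$N_tu=e^{-\lambda t}u+\lambda\bar u\int_0^te^{-\lambda t'}N_{t-t'}\nu\,dt'.$$

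Subtract $\bar u$, integrate over $t$, and use $Gu=-Gv$. This gives

$$v-\bar v=\lambda\,(\bar u\,G\nu+Gv). \tag{8}$$

Orthogonality of $u$ and $v$ gives $\|u\|_2^2=\bar u$ and $\|v\|_2^2=\bar v$. Hence $\|v-\bar v\|_2^2=\bar u\bar v$ and $\|\nabla v\|_2^2=\lambda\bar u$, and Poincaré's inequality yields $\bar v\le\lambda/\gamma$. Also $u\le e^\lambda N_1u\le C$, so (8) implies $\|v-\bar v\|_1\le C\lambda$.

Now apply Nash's inequality for functions of zero mean, $\|f\|_2^{2+4/d}\le C\|\nabla f\|_2^2\|f\|_1^{4/d}$, to $f=v-\bar v$. We get $\bar v\le C\lambda^{(d+4)/(d+2)}=o(\lambda)$.

Splitting the time integral in $G$ at a small time shows that $Gv\to0$ uniformly. It also shows that $G\nu\to G\nu_0$, both in $L^1$ and uniformly away from the $z_j$. By (8),

$$v/\lambda\to G\nu_0 \tag{9}$$

in both of these senses. In particular $v(x)=O(\lambda)$.

*The excited states.* We have $S_x(\zeta)=u(x)e^{-\lambda\zeta}+\lambda R(\zeta)$, where $R(\zeta)=Q_\zeta(v/\lambda)(x)$ and $q_\epsilon=-R'$. The function $v/\lambda$ is bounded in $L^1$ and orthogonal to the ground state, so

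$$|R(\zeta)|\le C(\operatorname{Re}\zeta)^{-d/2}e^{-c\operatorname{Re}\zeta}. \tag{10}$$

It follows that $1-S_x(t)=O(\lambda)$ at fixed $t>0$. The kernel $N_t(x,\cdot)-Q_t(x,\cdot)$ is non-negative and bounded, and its integral is $1-S_x(t)\to0$. Hence (9) gives

$$R(t)\to N_tG\nu_0(x)=\int_t^\infty[h(t')-1]\,dt'.$$

By (10) and Vitali's theorem, $q_\epsilon\to h-1$ locally uniformly in $\operatorname{Re}\zeta>0$, with exponential decay at infinity in a sector.

*Short times.* To be absorbed by time $t\le1$, the walker must first leave the ball of radius $\rho/2$ about $x$. By the Gaussian bound, this has probability at most $C_kt^k$ for every $k$. It must then hit the target within unit time, which has probability $O(\lambda)$. Thus $1-S_x(t)\le C_k\lambda t^k$.

On the other hand, (9) and (10) give $|1-S_x(\zeta)|\le C\lambda t^{-d/2}$ for $|\zeta-t|<t/2$. Apply (TC) with $\eta=1/2$ and large $k$, and then Cauchy's estimate. We obtain $|\Psi_x(\zeta)|\le C\lambda|\zeta|$ near the vertex of a narrower sector. There $q_\epsilon=-u(x)+O(|\zeta|)$ uniformly in $\epsilon$, which completes the proof of (7).

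### 4.2 The limiting phase chart

Inserting (6) into (1) gives the exact identity

$$P_x(\omega)=u^2+\lambda^2\left[\frac{u}{\omega^2}J_\epsilon\!\Big(\frac{\lambda\omega'}{\omega}\Big)+\frac{u}{\omega'^2}J_\epsilon\!\Big(\frac{\lambda\omega}{\omega'}\Big)+\int_0^\infty Tq_\epsilon(\omega T)q_\epsilon(\omega'T)\,dT\right], \tag{11}$$

where $u=u(x)$ and $J_\epsilon(s)=\int_0^\infty te^{-st}q_\epsilon(t)\,dt$. It has the following consequences.

**Statement 3.** *Let $\epsilon\to0$.*

*(i) In the bulk, $[P_x(\omega)-u^2]/\lambda^2\to\int_0^\infty T\,[h(\omega T)h(\omega'T)-1]\,dT$ with all derivatives, locally uniformly on $(0,1)$. In particular,*

$$\frac{\kappa(x)}{\lambda^2}\to32\int_0^\infty\big[3t(h^2-1)-2t^3\dot h^2\big]dt. \tag{12}$$

*(ii) Uniformly on $0<\omega\le1/2$, and with $s=\lambda\omega'/\omega$,*

$$P_x(\omega)=1+s^2J(s)+o(1). \tag{13}$$

*(iii) If $J(s)>0$ for some $s\ge0$, the most probable values of $\omega$ lie at a distance of order $\lambda$ from $0$ and $1$. The peaks there exceed $P_x(1/2)$ by an amount that does not vanish as $\epsilon\to0$.*

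*(iv) If $J(s)<0$ for all $s\ge0$, the most probable values stay in a compact subset of $(0,1)$, and $\max P_x=P_x(1/2)+O(\lambda^2)$.*

For (i), the bounds (7) allow dominated convergence in (11), for $\omega$ in a complex neighbourhood of any compact subinterval. The second derivative of the limit at $1/2$ equals $32\int t^3(h\ddot h-\dot h^2)\,dt$. Two integrations by parts turn this into (12).

For $\omega\le1/2$, the last two terms in the bracket of (11) are bounded uniformly in $\omega$. Therefore

$$P_x(\omega)=u^2+\frac{u}{\omega'^2}\,s^2J_\epsilon(s)+O(\lambda^2). \tag{14}$$

By (7), $J=O((1+s)^{-2})$ and $J_\epsilon-J=o(1)(1+s)^{-2}$, uniformly in $s\ge0$. Replacing $\omega'$ by $1$ in the prefactor costs at most $C\omega\min(1,s^2)\le C\lambda$. This proves (ii).

The function $s^2J(s)$ tends to $0$ as $s\to0$ and to $-1$ as $s\to\infty$. Under the hypothesis of (iii) it therefore has a positive maximum, attained only on a compact subset of $(0,\infty)$. So (iii) follows from (ii).

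Under the hypothesis of (iv), $J_\epsilon(s)\le-c(1+s)^{-2}$ for small $\epsilon$. Then (14) gives $P_x\le u^2+C\lambda^2$ everywhere. For $\omega\le\delta$ and $\lambda\le\delta$ it gives $P_x\le u^2+(C-c\delta^{-2})\lambda^2$. Since $P_x(1/2)\ge u^2-C\lambda^2$, a small fixed $\delta$ proves (iv). ∎

Wherever the integral in (12) is non-zero, its sign decides the phase for all sufficiently small targets. For a single target this integral depends on the position of the target but not on its size or shape. This accounts for the observation in Ref. [3] that the chart hardly changes as an aperture shrinks. The factor $\lambda^2$ explains why the central maximum found for the sphere in Ref. [1] is so faint.

### 4.3 The disc and the sphere

Take a unit disc or sphere with a small target at its centre, and start at radius $r$. The value $J(0)=G^2\nu_0$ is found by solving two radial Poisson equations, each with zero flux and zero mean:

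$$J(0)=\frac{7-6r^2-3r^4+24r^2\ln r}{192}\qquad(d=2), \tag{15}$$

$$J(0)=\frac{288-700r+420r^2-35r^4}{4200}\qquad(d=3). \tag{16}$$

The derivatives of the numerators are $12r(1-r^2+4\ln r)$ and $-140(1-r)(5-r-r^2)$. Both are negative on $(0,1)$, and each expression has exactly one zero $r_c$.

**Statement 4.** *As the central target shrinks, alternative (iii) holds for $r<r_c$ and alternative (iv) holds for $r>r_c$. Here $r_c=0.6037\ldots$ for the disc and $r_c=0.6727\ldots$ for the sphere.*

We only have to show that $J(0)<0$ implies $J(s)<0$ for all $s$. By symmetry of $N_t$, we may regard $h$ as the density at radius $r$ of a walker started at the centre. Decomposing at its first visit to radius $r$ gives $h=\psi*k$.

Here $k(t)$ is $N_t$ averaged in both arguments over the sphere of radius $r$, so $k\ge1$ by the eigenfunction expansion. The exit time density $\psi$ has Laplace transform $1/I_0(r\sqrt s)$ for $d=2$ and $r\sqrt s/\sinh(r\sqrt s)$ for $d=3$. Both are products of factors $(1+s/a_i)^{-1}$ with $a_i>0$. Hence $\psi$ is a convolution of exponential densities and is log-concave. With $\psi=0$ at negative times,

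$$\frac{h(t)-1}{\psi(t)}=\int_0^\infty\frac{\psi(t-y)}{\psi(t)}\,[k(y)-1]\,dy-\int_0^\infty\frac{\psi(t+y)}{\psi(t)}\,dy.$$

By log-concavity, the first term is non-decreasing in $t$ and the second is non-increasing. So either $h-1\le0$ throughout, and the claim is immediate, or $h-1$ changes sign once, from negative to positive, at some $t_*$. In the latter case $e^{st_*}J(s)\le J(0)<0$. ∎

These thresholds concern the most probable value of $\omega$ for a vanishing target. They may be compared with the numerical transition points $0.643$ and $0.68$ reported in Ref. [1] for a target of radius $0.05$.

For narrow escape through an aperture at the pole of the unit sphere, one has $G\nu_0=r^2/6-1/10+\sum_{l\ge1}\frac{2l+1}{3l}r^lP_l(\cos\theta)$, with $P_l$ the Legendre polynomials. Applying $G$ term by term gives

$$J(0)=-\frac9{1400}+\frac{r^2}{60}-\frac{r^4}{120}+\sum_{l\ge1}\frac{(2l+1)(l+2-lr^2)}{6l^2(2l+3)}\,r^lP_l(\cos\theta).$$

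Wherever this is positive, alternative (iii) holds for small apertures of any shape.

## 5. Limits of the unimodal–bimodal picture

### 5.1 Domains with no unimodal starting point

Statement 2 concerns the centre of $P_x$. One might expect that $P_x$ is also unimodal for some $x$, meaning non-decreasing on $(0,1/2]$. This need not be so.

**Statement 5.** *In every smooth bounded connected reflecting domain in $d=2$ or $3$, one can place finitely many identical absorbing balls so that $P_x$ is not unimodal for any starting point. Throughout the non-empty bell-shaped phase $\{\kappa<0\}$, it then has at least three maxima.*

*Placing the targets.* Take the origin inside $\Omega$ and $b$ small. Multiply $|x|^4-b^4$ by a smooth non-negative cutoff which equals $1$ for $|x|\le b$ and vanishes so soon afterwards that the product $\varphi_0$ has negative mean. Put $\varphi=\varphi_0-\overline{\varphi_0}$. Wherever $\varphi\le0$ we have $|x|<b$, and there $\Delta^2\varphi=8d(d+2)>0$.

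For small $\eta>0$, $w=1+\eta\Delta^2\varphi$ is a probability density. Define $J$ by (5) with $h=N_tw$. Then

$$J(0)=G^2w=\eta\varphi(x),\qquad \lim_{s\to\infty}s^2J(s)=\eta\Delta^2\varphi(x).$$

At each $x\in\bar\Omega$ at least one of these is positive. By compactness there are finitely many $s_i>0$ such that $\max_is_i^2J(s_i)$ has a positive lower bound on $\bar\Omega$.

For $d\le3$ the kernel $\int_0^\infty te^{-st}N_t(x,y)\,dt$ is jointly continuous. The lower bound therefore survives when $w$ is replaced by a sufficiently close weak approximation $n^{-1}\sum_j\delta_{z_j}$, with distinct interior points $z_j$. Place a ball of radius $\epsilon$ at each $z_j$.

The balls do acquire equal weights. Indeed, $G(z_j,y)=V\Gamma(|y-z_j|)+O(1)$, where $\Gamma(r)=-\ln r/2\pi$ for $d=2$ and $\Gamma(r)=1/4\pi r$ for $d=3$. Evaluating (8) at $z_j$, where $v=1$, gives $\lambda V\Gamma(\epsilon)\,\nu(\text{ball }j)\to1$ for every $j$.

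By (13), for any fixed $\rho$ and small $\epsilon$, we now have $\max P_x>P_x(1/2)$ at all points at distance at least $\rho$ from the $z_j$.

*Starting near a target.* Suppose $|x-z_j|<\rho$ and $P_x$ is unimodal. Then $\mathrm{Prob}(\omega<y)\le y$ for $y\le1/2$, and so $\mathrm{Prob}(\tau_1<r\tau_2)\le r$ for $r\le1$. The event $\{\tau_1\le t,\ \tau_2>1/\lambda\}$ implies $\tau_1<\lambda t\,\tau_2$. Therefore

$$[1-S_x(t)]\,S_x(1/\lambda)\le\lambda t\qquad\text{for }t\le1/\lambda. \tag{17}$$

Let $\sigma$ be the exit time of the unabsorbed walker from the ball of radius $\rho$ about $z_j$, and let $a=\mathrm{Prob}(\sigma<\tau)>0$. On the surface of this ball $S(1/\lambda)\to e^{-1}$. Hence $S_x(1/\lambda)\ge a/3$ for small $\epsilon$. There are two cases.

- Suppose $a\le1/4$. Optional stopping for $|X_t-z_j|^2-2dt$ gives $\langle\min(\tau,\sigma)\rangle\le a\rho^2/2d$. By Markov's inequality, at $t=a\rho^2$ we have $1-S_x(t)\ge1-a-1/2d\ge1/2$. Then (17) requires $a/6\le\lambda a\rho^2$, which fails for small $\epsilon$.
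- Suppose $a>1/4$. We have $\sigma\le\rho^2$ with probability at least $3/4$. From the exit point, (6) and (7) show that the target is hit within a further time $\rho^2$ with probability $\lambda[\int_0^{\rho^2}h\,dt+o(1)]\ge c\lambda\rho^{2-d}$. Here $c$ is independent of small $\rho$, by scaling, since $N_t$ dominates the propagator absorbed at distance $2\rho$ from $z_j$. At $t=2\rho^2$, (17) then requires $c\rho^{2-d}\le2\rho^2$, which fails for small $\rho$.

Choosing first $\rho$ and then $\epsilon$ excludes unimodality everywhere.

Since $P_x(0^+)=0$, there is consequently a local maximum in $(0,1/2)$, together with its mirror image. Statement 2 supplies an open set of starting points with a third maximum at $1/2$. ∎

### 5.2 Fractional Brownian motion

Let $B$ be fractional BM with $\langle B_t^2\rangle=t^{2H}$, started anywhere in an interval with absorbing ends.

**Statement 6.** *Fix $0<\delta<1/2$ and let $H\to0$. On $[\delta,1-\delta]$ the law of $\omega$ equals*

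$$\frac{A\,d\omega}{\omega(1-\omega)},\qquad c\sqrt H\le A\le C\sqrt H,$$

*up to an error $O(H)$ in total variation, uniformly in the starting point. Hence for all sufficiently small $H$, every starting point has $\chi>0$, and none gives a unimodal distribution.*

Let $M^\pm=\max_{[0,1]}(\pm B)$ and $m=\langle M^\pm\rangle$. We use the bounds $1/(5\sqrt H)\le m\le16.3/\sqrt H$ of Borovkov *et al.* [13], and the Gaussian Poincaré bound $\operatorname{Var}M^\pm\le1$.

Let $\beta\le1$ be the ratio of the distances to the two ends. By symmetry and self-similarity, $\ln\tau$ equals in law a constant minus

$$Y=H^{-1}\ln Z,\qquad Z=\max(M^-,\beta M^+).$$

Define $t_0$ by $t_0^H=1/3$, so that the maxima over $[0,t_0]$ have the law of $M^\pm/3$. By Chebyshev's inequality, outside an event of probability $O(m^{-2})=O(H)$, both $M^\pm$ lie in $(m/2,3m/2)$ and are attained after $t_0$. There $Z=Z'$, where $Z'$ is defined with maxima over $[t_0,1]$ and with the entry $\beta M^+$ omitted if $\beta<1/3$.

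Write $B_t=\xi k_t+\tilde B_t$, where $\xi=B_1$ is independent of $\tilde B$. For $t_0\le t\le1$,

$$k_t=\tfrac12\big[t^{2H}+1-(1-t)^{2H}\big]\ge\tfrac1{18}.$$

Given $\tilde B$, the variable $Z'$ is thus a convex function of $\xi$ whose slope has modulus at least $1/54$. It has at most two monotone branches. On each, its density is the Gaussian density of $\xi$ times a monotone factor not exceeding $54$. So the density $g$ of $Z'$ has supremum and variation bounded by an absolute constant.

Up to $O(H)$ in total variation, $Y$ therefore has the density $f(y)=Hz\,g(z)$, where $z=e^{Hy}$ is restricted to $(m/2,3m/2)$. The supremum and the variation of $f$ are at most $CHm\le C\sqrt H$.

To the same accuracy, $\ln(\tau_1/\tau_2)$ has the density $F(s)=\int f(y)f(y+s)\,dy$. The bounds on $f$ give

$$F(0)\le C\sqrt H,\qquad |F(s)-F(0)|\le CH|s|.$$

Moreover $|Z-m|\le2$ with probability at least $1/2$. So $f$ has mass at least $1/3$ on an interval of length at most $C/\sqrt H$, and the Cauchy–Schwarz inequality gives $F(0)\ge c\sqrt H$.

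The substitution $s=\ln(\omega/\omega')$ yields the stated law, with $A=F(0)$. Inserting it into (2) gives $\chi\ge c\sqrt H-CH>0$. Finally, $\mathrm{Prob}(1/4<\omega<3/4)=O(\sqrt H)$, whereas unimodality would require at least $1/2$. ∎

## 6. Conclusions

The transition reported in Ref. [1], measured by either of the indicators used there, occurs in every bounded Lipschitz domain for BM and for isotropic Lévy flights. It has two causes. The absorbing boundary enforces the arcsine law nearby, while detailed balance makes the volume average of $P(\omega)$ exactly flat.

For small targets, the centre and the edges of $P(\omega)$ are governed by two different functionals of the target-free propagator, Eqs. (12) and (13). A central maximum can therefore coexist with peaks at the edges, and a unimodal phase may be absent altogether. For strongly antipersistent fractional BM, even the bell-shaped phase defined by $\chi$ disappears.

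We have not determined the exact number of modes in a general domain, nor the range of Hurst indices for which the transition survives.
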